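\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Time-optimal removal of defects from spontaneous optical patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dislocations destroy the long-range order of self-organised patterns.
Experiments have shown that most of them can be swept away by applying Fourier control to a growing area.
We prove that sweeping can be made complete, and we determine how fast it can be, for the full model of a liquid crystal light valve with single optical feedback.
If the filter is made sharper while the mask opens, the controlled area may grow exponentially.
Starting from an ordered seed of fixed size, all defects in an aperture of $L\times L$ cells then disappear in a time of order $\ln L$.
This holds for any state outside the seed, and in spite of sparse dips of any depth in the pump.
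The target pattern needs to be stable only within one unit cell.
A winding number argument shows that no noninvasive control of bounded gain is faster by more than a constant factor.
For a homogeneous valve and controls of spatial range $R$, the optimal time is of order $\ln L+L/R$.
\end{abstract}

\maketitle

Periodic structures, from crystals to convection cells, are rarely perfect over large distances \cite{mermin,cross}.
In two dimensions their typical imperfection is the dislocation, a point around which the phase of one Fourier mode winds by $2\pi$.
Because the winding is conserved, a dislocation disappears only when it meets one of opposite charge or leaves the system.
Ordering a large pattern is therefore a global task, and one expects it to take longer as the system grows.

Nonlinear optics offers particularly direct means of imposing order.
A Kerr-type medium with single feedback forms hexagons \cite{firth,model}, which become disordered at high pump intensity.
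In Fourier control \cite{martin}, the part of the field that lies outside the modes of a target pattern is fed back with negative sign.
The method is {\em noninvasive}, in that the control signal vanishes on the target.
It has been realised in several experiments \cite{experiments} and can be confined to a chosen region \cite{region}.

Neubecker, Benkler, Martin and Oppo \cite{sweep} used it to remove dislocations in a liquid crystal light valve (LCLV).
They aligned the filter with an ordered domain and gradually opened a mask, so that the edge of the controlled area pushed the defects ahead of it.
Their evidence is experimental and numerical.
In the experiment a few defects stayed pinned at inhomogeneities, and new pairs appeared during the sweep.
It remained open whether removal can be guaranteed, and how much time it requires.

The mathematical work known to us addresses other questions.
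It includes local stabilisation by noninvasive convolution controls \cite{schneider}, the optimisation of Fourier filters for an integral cost \cite{razgulin}, and the growth of patterns into a uniform state behind a quenching front \cite{goh}.
Moving control windows have been shown to synchronise a flow with an externally supplied reference solution \cite{biswas}.
In sweeping there is no such reference, and the region ahead of the front is disordered.

In this communication we give a sweeping protocol that provably removes every defect, and we show that its duration is optimal up to a constant factor.
The idea is that the ordered region as a whole can support a newly added area proportional to its own size, provided that the filter averages over all of it.
The front can then accelerate exponentially.
We work with the full nonlocal model throughout.

The LCLV turns the intensity on its write side into a phase shift $\phi(x,t)$ on its read side.
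With time in units of the response time, the feedback loop obeys \cite{firth,model}
\begin{equation}
\begin{split}
\partial_t\phi&=\ell^2\nabla^2\phi-\phi+f(E_w),\\
E&=G*(b\,e^{i\phi}).
\end{split}
\label{lclv}
\end{equation}
Here $\ell>0$ is the diffusion length, $E$ is the propagated field, and $E_w$ is the field that reaches the write side.
Without control, $E_w=E$.
The response $f(E_w)=h(|E_w|^2)$ contains the pump intensity.
We assume that $f$ and its first two derivatives are bounded, as they are for a saturating valve.
We write $B=\sup|f|$, and $\lambda$ for the Lipschitz constant of $f$.
A Kerr law $h(I)=\chi I$ is included by cutting it off at intensities which our protocols never reach.

The kernel $G$ describes diffraction and a low pass filter, and has the Fourier transform ${\cal T}(k)e^{-i\sigma k^2}$.
We take the filter to be soft-edged, e.g.\ super-Gaussian, so that $G$ decays exponentially.
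We put $g=\int|G|$ and $p=|G|/g$.
As in \cite{sweep}, inhomogeneities are modelled by dips in the pump.
Its amplitude profile satisfies $0\le b(x)\le1$, and $d=\sup(1-b)$ is the largest depth.
Initial states are arbitrary measurable functions with $|\phi|\le B$.
Solutions are understood in the integral (Duhamel) sense.
They are unique and keep this bound for all times.

The target $\phi_*$ is a stationary hexagonal solution of the uncontrolled system with $b=1$.
We measure positions $x=(x_1,x_2)$ along two primitive vectors of its lattice, so that a cell is a unit square, and put $|x|=\max(|x_1|,|x_2|)$.
The fundamental wave vectors are given by $k_1\cdot x=2\pi x_1$, $k_2\cdot x=2\pi x_2$ and $k_3=-k_1-k_2$.
The aperture is the square $|x|\le L/2$, with $L$ odd and periodic boundary conditions.
Each mode has the local envelope
\begin{equation}
a_j(x,t)=\int_{|x'-x|<1/2}\phi(x',t)\,e^{-ik_j\cdot x'}\,dx'.
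\label{env}
\end{equation}
For the target, the $a_j$ are constants $a_j^*$ of modulus $\alpha>0$.
We call any zero of an envelope a {\em defect}.
This includes all dislocations, as well as places where a mode is lost altogether.
There is no defect at $x$ if $\phi$ differs from some translate of $\phi_*$ by less than $\alpha$, uniformly on the window in (\ref{env}).

Fields with the periodicity of the lattice obey the {\em cell equation}
\begin{equation}
\partial_t\psi=\ell^2\nabla^2\psi-\psi+f(E_\psi),\qquad E_\psi=G*e^{i\psi}.
\label{cell}
\end{equation}
Our one hypothesis on the target is the following.

{\em (H) The linearisation of (\ref{cell}) at $\phi_*$, on one cell, has a double zero eigenvalue due to translations. All other eigenvalues have negative real part.}

The target may be unstable to any perturbation of a different periodicity.
A condition of this kind is unavoidable for a filter that leaves all lattice-periodic fields unchanged, since such a filter cannot act on an instability within the cell.
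We verify (H) for an open set of parameters at the end.

The control acts in the square $\Omega_t=[-L_t/2,L_t/2)^2$, whose indicator function is the mask $M_t$.
The side $L_t$ is the largest odd integer not exceeding $\min(L_0e^{\gamma t},L)$, where $L_0$ is odd.
The mask is thus fully open at the time
\[
T_1=\gamma^{-1}\ln(L/L_0).
\]
With a gain $0\le s\le1$ we set
\begin{equation}
\begin{split}
E_w&=E-sM_t\,(E-\bar E),\\
\bar E(x)&=L_t^{-2}\sum_{x'\in\Omega_t,\ x'-x\in\mathbb Z^2}E(x').
\end{split}
\label{control}
\end{equation}

This is Fourier control with a mask on both sides of the filter.
Indeed, in the plane the control signal is $sM_t(1-K_t)M_tE$, where $K_t$ is the sum of all lattice translations of length less than $L_t$, divided by $L_t^2$.
The transfer function of $K_t$ has peaks of height less than $4$ and width of order $1/L_t$ at the reciprocal lattice points.
The new feature is that these ``pinholes'' narrow as the mask opens.
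The map $E\mapsto M_t\bar E$ is an orthogonal projection, so (\ref{control}) does not increase the optical power.
The control knows the lattice, but neither the profile nor the position of the target.

To describe the initial state and the dips, we define for bounded $F\ge0$ the average
\[
\av{F}_t=\sup_x\,L_t^{-2}\sum_{x'\in\Omega_t,\ x'-x\in\mathbb Z^2}F(x'),
\]
and suppose that
\begin{equation}
\av{|\phi(0)-\phi_*|}_0\le\epsilon,\qquad \av{1-b}_t\le\delta\ \ \mbox{for all }t.
\label{seed}
\end{equation}
The first condition says that the {\em seed} $\Omega_0$ is ordered on average.
It corresponds to the alignment made in \cite{sweep}, and it places no restriction on the state outside $\Omega_0$.
The second holds if dips, however deep, touch at most a fraction $\delta$ of the cells of each $\Omega_t$.
Our first result is then as follows.

{\em (A) Assume (H), and let the gain satisfy
\begin{equation}
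\kappa\equiv(1-s)\lambda g<\frac{\alpha}{\alpha+4d}.
\label{gain}
\end{equation}
There are positive constants $\eta_0,\tau_0,w$, depending only on $\ell,f,G,\phi_*$ and $s$, such that
\[
\eta\equiv\epsilon+\delta+\gamma+1/L_0\le\eta_0
\]
implies the following.
(i) At any time $t\ge\tau_0$ there is no defect in the square $|x|\le L_{t-\tau_0}/2-w$.
(ii) For all $t\ge T_1+\tau_0$ there is no defect anywhere.
(iii) If $b=1$, then $\phi$ converges exponentially to a translate of $\phi_*$, and the control signal tends to zero.}

Condition (\ref{gain}) can be met at any pump intensity and for any depth of the dips.
Statement (i) bounds the lag of the defects behind the front, and excludes both pinning and pair creation in the swept region.
Below, $C$ denotes constants with the same dependence as $\eta_0$.
In particular they do not depend on $L$ or on the initial state.
We write $\omega=1-\kappa>0$.

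For the proof we compare $\phi$ with a perfectly periodic field $\psi$.
It starts from $\psi(0)=\phi_*$ and is driven by the periodic field $\bar E$ of the actual solution:
\begin{equation}
\partial_t\psi=\ell^2\nabla^2\psi-\psi+f\big((1-s)E_\psi+s\bar E\big).
\label{psi}
\end{equation}
We shall show that $v=\phi-\psi$ is small behind the front, and that $\psi$ stays close to a translate of the target.

Since $|be^{i\phi}-e^{i\psi}|\le|v|+1-b$, we have
\begin{equation}
|E-E_\psi|\le g\,p*(|v|+1-b).
\label{field}
\end{equation}
Inside $\Omega_t$, the arguments of $f$ in (\ref{lclv}) and (\ref{psi}) differ by $(1-s)(E-E_\psi)$.
Outside, the two values of $f$ differ by at most $2B$.
Hence
\begin{equation}
\begin{split}
|\partial_tv-\ell^2\nabla^2v+v|&\le\kappa\,p*|v|+S_t,\\
S_t&=\kappa\,p*(1-b)+2B(1-M_t).
\end{split}
\label{ineq}
\end{equation}
The heat kernel and $p$ are nonnegative.
Iterating Duhamel's formula therefore bounds $|v|$ by the solution of the corresponding linear equation,
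\begin{equation}
|v(t)|\le e^{-\omega t}\mu_t*|v(0)|+\int_0^te^{-\omega\tau}\mu_\tau*S_{t-\tau}\,d\tau.
\label{bound}
\end{equation}
Here $\mu_\tau$ is the kernel of the semigroup generated by $\ell^2\nabla^2+\kappa(p*{}-1)$.
It is the probability distribution of a diffusing particle which also makes jumps, with law $p$, at the rate $\kappa$.
In particular,
\begin{equation}
\int|z|\,d\mu_\tau(z)\le C(1+\tau).
\label{moment}
\end{equation}

We now average (\ref{bound}) over the controlled area, using two counting estimates.
First, a shift by $z$ moves at most $2(|z|+1)L_t$ points of an $L_t\times L_t$ grid out of $\Omega_t$.
Therefore
\[
\av{F(\cdot+z)}_t\le\av{F}_t+2(|z|+1)\sup F/L_0,
\]
and (\ref{moment}) gives
\begin{equation}
\av{p*\mu_\tau*F}_t\le\av{F}_t+C(1+\tau)\sup F/L_0.
\label{shift}
\end{equation}
The same holds with one more or one fewer convolution with $p$.
Second, $L_{t-\tau}\ge e^{-\gamma\tau}L_t-2$.
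The fraction of $\Omega_t$ added during the last $\tau$ time units is thus
\begin{equation}
\av{1-M_{t-\tau}}_t=1-\frac{L_{t-\tau}^2}{L_t^2}\le2\gamma\tau+\frac4{L_0}.
\label{young}
\end{equation}
This estimate is uniform in $t$, and it is the reason why the growth may be exponential.

From (\ref{seed}) and (\ref{young}) we also get
\[
\av{|v(0)|}_t\le\epsilon+2B(2\gamma t+4/L_0).
\]
We convolve (\ref{bound}) with $p$, average, and insert these estimates.
Every term that grows linearly in $t$ or $\tau$ is multiplied by $e^{-\omega t}$ or $e^{-\omega\tau}$.
The result is $\av{p*(|v|+1-b)}_t\le C\eta$.
The periodic field $E_\psi$ equals its own lattice average, so (\ref{field}) yields
\begin{equation}
\sup_x|\bar E-E_\psi|\le C\eta\qquad\mbox{for all }t\ge0.
\label{small}
\end{equation}
Consequently, (\ref{psi}) is the cell equation with an additional force $\rho$, where $|\rho|\le\lambda|\bar E-E_\psi|\le C\eta$.

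Such a force cannot drive $\psi$ away from the target.
Let $D$ be the distance, in the supremum norm, from $\psi$ to the set of all translates of $\phi_*$.
By (H), the linearised cell equation maps a deviation of size $D$ to an infinitesimal translation of size at most $CD$, plus an exponentially decaying remainder \cite{henry}.
Choose a time $t_1$ after which this remainder is below $D/4$.
The nonlinear corrections up to time $t_1$ are $O(D^2)$, and so is the difference between an infinitesimal and a true translation.
Hence there is $r_0>0$ such that the unforced equation at least halves $D$ in time $t_1$ whenever $D\le r_0$.

Let $D_n=D(nt_1)$, and let $\rho_n$ be the supremum of $|\rho|$ for $nt_1\le t\le(n+1)t_1$.
Gronwall's inequality then gives
\begin{equation}
D_{n+1}\le\tfrac12D_n+C\rho_n\qquad\mbox{if }D_n\le r_0.
\label{halve}
\end{equation}
It also shows that $\psi$ changes by at most $C(D_n+\rho_n)$ during this interval.
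Since $D_0=0$, induction yields $D(t)\le C\eta\le\alpha/4$ for all $t$, if $\eta_0$ is small enough.

It remains to bound $v$ pointwise.
Let $x$ lie in the square of (i), with $w\ge1$, and let $x'$ lie in the window around $x$.
For $\tau\le\tau_0$, the point $x'$ is at least $w/2$ away from the exterior of $\Omega_{t-\tau}$.
By (\ref{moment}),
\[
\mu_\tau*(1-M_{t-\tau})(x')\le C(1+\tau)/w.
\]
Splitting the integral in (\ref{bound}) at $\tau_0$, we find
\begin{equation}
|v(x',t)|\le\kappa d/\omega+Ce^{-\omega\tau_0}+C/w.
\label{point}
\end{equation}
The first term is at most $\alpha/4$ by (\ref{gain}).
The other two sum to at most $\alpha/4$ for large $\tau_0$ and $w$.
Thus $\phi$ is within $3\alpha/4$ of a translate of the target on the window, which proves (i).

For $t\ge T_1+\tau_0$ we have $M_{t-\tau}=1$ everywhere for $\tau\le\tau_0$.
Then (\ref{point}) holds at every point without its last term, which proves (ii).
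If $b=1$, (\ref{bound}) gives $|v|\le Ce^{-\omega(t-T_1)}$ for $t\ge T_1$.
By (\ref{field}), the force $\rho$ and the control signal decay at the same rate.
By (\ref{halve}), the $D_n$ and the changes of $\psi$ decay geometrically, which proves (iii).

The proof also shows that $|E_w-E_\psi|\le2g(1-s)+C\eta$ in $\Omega_t$.
For $s$ close to one, the intensity seen by a camera is therefore close to that of the target as well.
Moreover, (i) makes no use of the periodic boundary conditions, and holds equally in the unbounded plane.

The filter in (\ref{control}) eventually couples points across the whole aperture.
We next ask what can be achieved if the coupling is limited to distances of order $R$.
Let $R\ge L_0$ be odd and let $L$ be an odd multiple of $R$.
Divide the aperture into blocks of $R\times R$ cells, labelled by $(n_1,n_2)$, with $(0,0)$ at the centre.
We sweep as before until the mask covers the central block, at the time $T_R=\gamma^{-1}\ln(R/L_0)$.
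Then we open the mask completely.
In each block we replace $\bar E$ by the lattice average of $E$ over its {\em parent}.
This is the block obtained by moving each index two steps towards zero, stopping at zero.

{\em (B) Let $b=1$ and assume the conditions of (A). There is a constant $R_0$ such that, for $R\ge R_0$, this protocol leaves no defect at any time
\[
t\ge T_R+CL/R.
\]}

Displaced copies of the field were used as control signals in \cite{lu}.
Here they carry order outwards, and we estimate this transport with the standard tool of exponential weights \cite{sattinger}.
Define $\psi$ by (\ref{psi}), with $\bar E$ always taken over the central square $\Omega_t$, whose side now stops growing at $R$.
Outside $\Omega_t$, the proof of (\ref{small}) used only the bound $2B$.
Thus $D(t)\le\alpha/4$ still holds for all times.

Let $t\ge T_R$ and $n=\max(|n_1|,|n_2|)$.
For blocks with $n\le2$, the parent is the central block.
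For $n\ge3$, a point of the block has $|x|\ge(n-\frac12)R$.
All points $x'$ of the parent and of the central block have $|x'|\le(n-\frac32)R\le|x|-R$.
Comparing both block averages with $E_\psi$ by means of (\ref{field}), we obtain
\begin{equation}
\begin{split}
|\partial_tv-\ell^2\nabla^2v+v|\le{}&\kappa\,p*|v|\\
&+2\lambda g\sup_{|x'|\le|x|-R}(p*|v|)(x'),
\end{split}
\label{relay}
\end{equation}
where an empty supremum is zero.
This remains true for the periodic extension of $v$ to the plane, because the copy of a point inside the aperture has the smallest value of $|x|$.

Consider the weight $\Psi=\cosh\xi x_1+\cosh\xi x_2$.
For small $\xi>0$ it satisfies
\[
\ell^2\nabla^2\Psi\le C\xi^2\Psi,\qquad p*\Psi\le(1+C\xi)\Psi.
\]
Also $\Psi(x')\le4e^{-\xi R}\Psi(x)$ whenever $|x'|\le|x|-R$.
The function $B\Psi e^{-\omega(t-T_R)/2}$ is at least $2B\ge|v|$ at $t=T_R$.
It is a supersolution of (\ref{relay}) if
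\[
C\xi^2+(\kappa+8\lambda g\,e^{-\xi R})(1+C\xi)\le\kappa+\omega/2.
\]
We achieve this by fixing $\xi R$ at a large constant and then taking $R_0$ large.
The right-hand side of (\ref{relay}) is monotone in $|v|$, so iteration of Duhamel's formula gives
\[
|v|\le2B\exp[\xi L/2-\omega(t-T_R)/2]
\]
throughout the aperture.
This is below $\alpha/2$ once $t\ge T_R+CL/R$, which proves (B).

We now show that neither time can be improved, even in a homogeneous valve.
Consider any causal rule that assigns $E_w$ to the history of $E$.
It may be nonlinear, time dependent or delayed.
We call it noninvasive if it returns $E_w=E$ whenever $E$ has always been the field of one translate of $\phi_*$.
We say that it has {\em gain} at most $\Gamma$ if the differences $\Delta E$, $\Delta E_w$ for any two histories satisfy
\begin{equation}
\|\Delta E_w(t)\|_2\le\Gamma\sup_{t'\le t}\|\Delta E(t')\|_2,
\label{g2}
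\end{equation}
where $\|\cdot\|_2$ is the $L^2$ norm on the aperture.
We say that it has {\em range} $R\ge1$ if, in addition,
\begin{equation}
|\Delta E_w(x,t)|\le\Gamma\sup_{x',\,t'\le t}e^{-|x-x'|/R}|\Delta E(x',t')|.
\label{range}
\end{equation}
The protocol of (A) has gain one.
In (B), each block is read by at most 25 blocks, at distances below $3R$.
That protocol therefore satisfies (\ref{g2}) and (\ref{range}) with $\Gamma=e^3$.

{\em (C) Let $b=1$, and let a noninvasive control have gain at most $\Gamma$.
For every time
\begin{equation}
0\le T<\frac{\ln(L/L_0)}{2\lambda g\Gamma}-C
\label{low1}
\end{equation}
there is an initial state, exactly equal to $\phi_*$ in $\Omega_0$, for which a defect is present at time $T$.
If the control has range $R$, the same is true for
\begin{equation}
0\le T<c\,(L-L_0)/R-C.
\label{low2}
\end{equation}
The constants $c>0$ and $C$ depend only on $\ell,f,G,\phi_*$ and $\Gamma$.}

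The proof combines the topological obstruction to global stabilisation \cite{bhat} with a bound on the spreading of perturbations, in the spirit of \cite{lieb}.
Let $\phi^\theta(x)=\phi_*(x_1+\theta/2\pi,x_2)$.
This is a stationary solution of the controlled system, with envelope $a_1^*e^{i\theta}$.
For each point $re^{i\theta}$ of the closed unit disc, take the initial state
\begin{equation}
\phi(0)=\begin{cases}\phi_*&\mbox{in }\Omega_0,\\ r\phi^\theta&\mbox{outside.}\end{cases}
\label{disc}
\end{equation}
By (\ref{g2}), Young's inequality and Gronwall's inequality, the $L^2$ distance between two solutions grows at most by the factor $e^{\Lambda T}$, with $\Lambda=\lambda g\Gamma$.
In particular, $a_1(x,T)$ is a continuous function on the disc for each $x$.
On the boundary $r=1$ we put
\[
u(x,\theta)=a_1(x,T)-a_1^*e^{i\theta}.
\]
Suppose that there is one point $x$ at which $|u|<\alpha$ for all $\theta$.
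Then $a_1(x,T)$ winds once around zero along the boundary, and must vanish somewhere inside the disc.
It thus suffices to find such a point.

For $r=1$, the state (\ref{disc}) differs from $\phi^\theta$ only on the seed.
It is also Lipschitz in $\theta$, uniformly in $x$.
Since the window average (\ref{env}) does not increase the $L^2$ norm,
\[
\|u\|_2\le CL_0e^{\Lambda T},\qquad\|\partial_\theta u\|_2\le CLe^{\Lambda T},
\]
the latter for almost every $\theta$.
For almost every $x$ we may use the elementary inequality
\[
\max_\theta|u|^2\le\frac1{2\pi}\int|u|^2d\theta+2\int|u|\,|\partial_\theta u|\,d\theta.
\]
Integrating over the aperture and applying the Cauchy--Schwarz inequality gives
\[
\int\max_\theta|u|^2\,dx\le CL_0L\,e^{2\Lambda T}.
\]
Under (\ref{low1}) this is less than $\alpha^2L^2$.
The aperture has area $L^2$, so the required point exists.

For a control of range $R$, let $\xi=c_0/R$, where $0<c_0\le1$ is smaller than the decay rate of $G$.
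We measure $\phi-\phi^\theta$ in the supremum norm with the weight $\exp[\xi\,{\rm dist}(x,\Omega_0)]$, taking the supremum also over earlier times.
For $r=1$ this norm is initially at most $2B$.
Convolution with $G$, the control, and diffusion over a time $\tau$ increase it at most by the factors $C$, $\Gamma$ and $Ce^{C\tau}$, respectively.
By Gronwall's inequality it is at most $Ce^{CT}$ at time $T$.
At a corner of the aperture we obtain
\[
|u|\le C\exp[CT-c_0(L-L_0)/2R].
\]
This is less than $\alpha$ under (\ref{low2}), which completes the proof of (C).

Together, (A)--(C) determine the shortest time in which a homogeneous valve can be freed from defects, for all states outside the seed.
Assume (H), and fix $\Gamma\ge e^3$ and a sufficiently large seed.
For large $L$, and $R$ as in (B), this time is
\begin{equation}
T_{\rm opt}\asymp\ln L+L/R,
\label{law}
\end{equation}
where $\asymp$ means equality up to constant factors.
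Without a limit on the range it is of order $\ln L$.
A similar succession of exponential and ballistic growth has been found in the uncontrolled coarsening of an Ising chain with long-range coupling \cite{corberi}.

A fixed noninvasive filter with an exponentially decaying kernel, followed by any moving mask, satisfies (\ref{range}) with a fixed $R$.
Such a scheme needs a time at least proportional to $L$, however the mask is moved.
Narrowing the pinholes reduces this time exponentially.
For hard-edged pinholes, whose kernels decay only algebraically, we claim just the bound (\ref{low1}).

The same argument shows that the two ingredients of \cite{sweep}, the seed and the gradual opening, are both essential.
Without a seed, $u$ vanishes identically.
Then every noninvasive control of finite gain leaves a defect at any prescribed time, for some initial state.

Now keep the seed, but switch on (\ref{control}) over the whole aperture at once, with $b=1$, $\kappa<1$ and $L\gg L_0$.
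For $r=1$, the proof of (A) applies with $\phi^\theta$ as the target and the whole aperture as the seed, with $\epsilon=2BL_0^2/L^2$.
It gives $D(t)\le\alpha/4$.
Near a corner of the aperture, (\ref{bound}) and (\ref{moment}) give $|v|\le C/L$ for all times.
At the corner, $a_1$ therefore never vanishes for $r=1$, and its winding number in $\theta$ keeps the initial value one.
For every $T$, some state (\ref{disc}) has a defect at time $T$.
Sudden control thus has an infinite worst-case time, whereas sweeping has a logarithmic one.

Finally, we verify (H) for a Kerr medium, $h(I)=\chi I$.
Let $k$ be the physical wave number of the hexagons, and put $\beta=\sigma k^2$ and $A_n=1+n\ell^2k^2$.
Suppose first that ${\cal T}=1$ at $0$ and $k$, and that ${\cal T}=0$ at all higher reciprocal lattice vectors.
We fix $\ell$ and $k$, take $\beta>0$ small, and choose $\chi=A_1/(2\sin\beta)$.

The mean of $\psi$ does not affect the intensity, and contributes the eigenvalue $-1$.
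Write the rest of $\psi$ as $W/\chi$.
Let $P_1$ be the projection on the six fundamental modes, and put
\[
W_1=P_1W=\sum_jc_je^{ik_j\cdot x}+{\rm c.c.}
\]
Expanding the exponential in (\ref{cell}), we obtain, up to a spatial constant,
\begin{equation}
\begin{split}
\partial_tW={}&(\ell^2\nabla^2-1)W+A_1W_1+W_1^2\\
&-\cos\beta\,P_1(W^2)+O(\beta|W|^3).
\end{split}
\label{W}
\end{equation}
This equation depends smoothly on $\beta$ down to $\beta=0$.
Its six fundamental modes are neutral and all others are damped.
The spectrum of small stationary solutions is therefore stable apart from the eigenvalues of the flow on a centre manifold, which can be chosen to respect the symmetries \cite{henry,iooss}.

On this manifold, the harmonics $2k_i$ and $k_i-k_j$ have the amplitudes $c_i^2/A_4$ and $2c_i\bar c_j/A_3$, to second order.
Inserting them in (\ref{W}) gives the familiar hexagon equations \cite{hexagons}
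\[
\dot c_1=q\,\bar c_2\bar c_3-\big[\nu_1|c_1|^2+\nu_2(|c_2|^2+|c_3|^2)\big]c_1+O(|c|^4)
\]
and their cyclic permutations.
The coefficients are
\[
q=2(1-\cos\beta),\quad\nu_1=\frac2{A_4}+O(\beta),\quad\nu_2=\frac4{A_3}+O(\beta).
\]
The truncated system has the solution $c_j=c_*=q/(\nu_1+2\nu_2)$.
Its eigenvalues are $-qc_*$, $-3qc_*$, $-2(2\nu_1+\nu_2)c_*^2$ (twice) and $0$ (twice).

After scaling amplitudes by $q$ and time by $q^{-2}$, the remainder and its first derivative are $O(q)$.
For small $\beta$, the implicit function theorem continues the solution within the states of hexagonal symmetry.
The four negative eigenvalues stay in the left half plane, and the two zeros are fixed by translation invariance.
This proves (H).

By the same continuation, (H) survives small changes of the parameters and of the filter.
It thus holds for ${\cal T}(k')=\exp[-(k'/k_c)^{2m}]$ with $k<k_c<\sqrt3\,k$ and large $m$.
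These examples need not be close to the threshold of the uncontrolled system.
Its uniform state is unstable when $2\chi{\cal T}(k')\sin\sigma k'^2>1+\ell^2k'^2$.
For small $\beta$ and large $m$, the ratio of the two sides comes arbitrarily close to $k_c^2A_1/[k^2(1+\ell^2k_c^2)]$ just below $k_c$.
For small $\ell k$, the pump can therefore be almost three times the threshold.

In conclusion, we have proved that Fourier control with a growing mask and narrowing pinholes removes all defects from a seeded optical pattern.
It does so for arbitrary disorder outside the seed, and it overcomes pinning by sparse dips of any depth.
The time required is logarithmic in the size of the aperture, and no noninvasive control of bounded gain improves on this order.
Limiting the range of the control leads to the law (\ref{law}).

Some questions remain.
The constants in the upper and lower bounds do not match.
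Result (B) is proved only for a homogeneous valve, since copying from block to block may amplify errors.
We have not verified (H) at the parameters of the experiment \cite{sweep}, although this requires the spectrum of only one cell.
The protocols themselves have yet to be tested in the laboratory, where a programmable modulator in the Fourier plane could supply the variable filter.

\end{document}
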